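\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Partitioning a tournament into linearly many cycles\\ with specified lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is semicomplete if any two of its vertices are joined by at least one arc. It is $k$-strong if it has more than $k$ vertices and stays strongly connected whenever fewer than $k$ vertices are deleted. We show that if $T$ is a $k$-strong tournament, or any $k$-strong semicomplete digraph, of order $n\ge 10^{230}k$, then for all integers $n_1,\dots,n_k\ge3$ with sum $n$, $T$ can be partitioned into $k$ cycles of lengths $n_1,\dots,n_k$. The connectivity is best possible, and the order condition is best possible up to the constant. This extends the recent solution of Song's conjecture, in which $k$ is fixed and $n$ is large, to the range where the number of cycles is proportional to the order.

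\medskip\noindent
\textit{Keywords}: Partitions; Cycles; Tournaments; Connectivity conditions\\
\textit{AMS Subject Classification}: 05C20, 05C38, 05C40, 05C70
\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or parallel arcs, and their paths and cycles are directed. Undefined terms follow \cite{BG}. A digraph is \textit{semicomplete} if any two vertices are joined by at least one arc, and is a \textit{tournament} if they are joined by exactly one. We write \textit{strong} for strongly connected. A digraph is \textit{$k$-strong} if it has more than $k$ vertices and deleting fewer than $k$ vertices always leaves a strong digraph. Partitions and disjointness refer to vertex sets.

The study of spanning cycles in tournaments starts from Camion's theorem, which we state in its semicomplete form (see \cite{BG}).

\begin{Thm}[Camion \cite{Camion}]\label{thm:Camion}
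Every strong semicomplete digraph of order at least $3$ has a Hamilton cycle.
\end{Thm}

Reid \cite{Reid} showed that every $2$-strong tournament of order at least $6$, with one exception of order $7$, can be partitioned into two cycles. Song \cite{Song} showed that the two lengths can be prescribed. Bollob\'as (see \cite{Reid}) asked which connectivity forces a partition into $k$ cycles, and this was answered in 2001.

\begin{Thm}[Chen, Gould and Li \cite{CGL}]\label{thm:CGL}
Every $k$-strong tournament of order $n\ge 8k$ can be partitioned into $k$ cycles.
\end{Thm}

Song \cite{Song} conjectured that, in large tournaments, prescribing the lengths requires no additional connectivity. K\"uhn, Osthus and Townsend \cite{KOT} proved that connectivity $10^{10}k^4\log k$ suffices for $k\ge2$, and Kang and Kim obtained a linear bound.

\begin{Thm}[Kang and Kim \cite{KK}]\label{thm:KK}
Let $T$ be a $10^{50}k$-strong tournament of order $n$, let $u_1,\dots,u_k$ be distinct vertices, and let $n_1,\dots,n_k\ge3$ be integers with sum $n$. Then $T$ can be partitioned into cycles $C_1,\dots,C_k$ such that $|C_i|=n_i$ and $u_i\in V(C_i)$ for every $i$.
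\end{Thm}

A proof of Song's conjecture has just appeared in a preprint.

\begin{Thm}[\cite{Large}]\label{thm:large}
For each fixed $k\ge1$, every $k$-strong tournament of sufficiently large order $n$ can be partitioned into $k$ cycles of any prescribed lengths $n_1,\dots,n_k\ge3$ with sum $n$.
\end{Thm}

Each of these three theorems gives something up. Theorem~\ref{thm:CGL} does not control the lengths, Theorem~\ref{thm:KK} loses a large factor in the connectivity, and Theorem~\ref{thm:large} is stated for fixed $k$. They leave the problem of whether connectivity $k$ allows all lengths to be prescribed under a linear order condition, as in Theorem~\ref{thm:CGL}. We settle this problem, also for semicomplete digraphs. Put $f(k)=10^{230}k$.

\begin{thm}\label{thm:main}
Let $k$ be a positive integer, and let $T$ be a $k$-strong semicomplete digraph of order $n\ge f(k)$. If $n_1,\dots,n_k\ge3$ are integers with sum $n$, then $T$ can be partitioned into $k$ cycles of lengths $n_1,\dots,n_k$.
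\end{thm}

For example, if $\ell\ge10^{230}$ divides $n$, then every $(n/\ell)$-strong tournament of order $n$ can be partitioned into cycles of length $\ell$.

The connectivity is sharp for every choice of lengths. To see this for $k\ge2$, replace the vertices of a directed triangle by transitive tournaments, one of order $k-1$ and two of order at least $k-1$. The result is $(k-1)$-strong, and all its cycles meet the first class. Since $k$ cycles need $3k$ vertices, $f(k)$ has the right order of magnitude. The constant is not optimized.

Our strategy comes from the work of Chiba, Jiang and Yan \cite{CJY} on chorded cycles in graphs. They turn a packing into a partition by covering the vertices of small degree first, and they give up vertices of large degree whenever this gains one of small degree. We apply the same priority to vertices with few in-neighbors or few out-neighbors in a reserved set. The exchanges are supplied by a form of Gy\H{o}ri's proof of the Gy\H{o}ri--Lov\'asz theorem \cite{Gyori,Lovasz}. Absorbing vertices with a path whose ends have good domination properties is an idea from \cite{KLOP,KOT}. We use Theorem~\ref{thm:KK}, but not Theorem~\ref{thm:large}.

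Section~\ref{sec:lemmas} collects the lemmas. In Section~\ref{sec:proof} we transform a suitable packing into a partition (Theorem~\ref{thm:packing}), treat digraphs with a very highly connected part (Theorem~\ref{thm:dense}), and then deduce Theorem~\ref{thm:main}. Section~\ref{sec:remarks} discusses the order condition.

\section{Lemmas}\label{sec:lemmas}

From now on, $T$ is a $k$-strong semicomplete digraph with vertex set $V$ and order $n$, and $n_1,\dots,n_k\ge3$ are integers with sum $n$. We identify paths and induced subdigraphs with their vertex sets. A \textit{solution} is a partition of $V$ into strong sets of orders $n_1,\dots,n_k$. By Theorem~\ref{thm:Camion}, it is enough to find a solution.

We say that $u$ \textit{dominates} $v$ if $uv$ is an arc. Every non-empty set $S\subseteq V$ has an \textit{initial} strong component, whose vertices reach all of $S$ inside $S$, and a \textit{terminal} one, whose vertices are reached from all of $S$. A possibly empty set $U\not\ni r$ is an \textit{out-set} of $r$ if $r$ reaches every vertex of $U$ inside $U\cup\{r\}$. \textit{In-sets} are defined with the arcs reversed.

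A \textit{separation} of order $|X|$ is a partition $(B,X,A)$ of the vertex set with no arc from $B$ to $A$. Its \textit{sides} $B$ and $A$ may be empty, and every vertex of $A$ dominates every vertex of $B$. ``By symmetry'' refers to reversing all arcs and interchanging $A$ and $B$.

Given a separation, a \textit{piece} with \textit{root} $r\in V$ is a set $I\cup\{r\}\cup O$, where $I\subseteq B$ is an in-set of $r$ and $O\subseteq A$ is an out-set of $r$. The following facts are immediate.
\begin{enumerate}[(F1)]
\item A piece with $I\ne\emptyset$ and $O\ne\emptyset$ is strong.
\item The initial component of a piece meets $I$ if $I\ne\emptyset$, and contains $r$ otherwise. The same holds for the terminal component and $O$.
\end{enumerate}

The first lemma is essentially Gy\H{o}ri's augmentation step \cite{Gyori} (see also \cite{HT}). We prove it because we need the changes to be made one vertex at a time.

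\begin{lem}\label{lem:exchange}
Let $W\subseteq V$ with $|V\setminus W|\ge k$, and let $r_1,\dots,r_h\notin W$ be distinct vertices, where $h\le k-1$. Let $U_1,\dots,U_h\subseteq W$ be disjoint out-sets of $r_1,\dots,r_h$ which do not cover $W$. An \emph{exchange} replaces some $U_i$ by an out-set of $r_i$ of the form $(U_i\setminus\{v\})\cup\{z\}$, where $v\in U_i$ and $z\in W$ is uncovered. Then, after some sequence of exchanges, an uncovered vertex of $W$ has an in-neighbor in $K=V\setminus(W\cup\{r_1,\dots,r_h\})$.
\end{lem}

\begin{proof}
Suppose not. A \textit{state} is a family $(U_i)$ obtainable by exchanges. A \textit{frame} consists of sets $F_i$ and vertices $w_i\notin F_i$ $(1\le i\le h)$ such that $r_i$ belongs to $F_i\cup\{w_i\}$ and reaches all of this set inside it. Write $F=K\cup\bigcup_iF_i$. A state \textit{respects} the frame if $F_i\cup\{w_i\}\subseteq U_i\cup\{r_i\}$ for all $i$. The frame is \textit{admissible} if some state respects it, and in no such state does an uncovered vertex of $W$ have an in-neighbor in $F$. The frame with $F_i=\emptyset$ and $w_i=r_i$ is admissible. Choose an admissible frame with $|F|$ maximum.

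The set $Z=V\setminus(F\cup\{w_1,\dots,w_h\})$ is a non-empty subset of $W$, and $F\supseteq K\ne\emptyset$. Since $T$ is $k$-strong, some $u\in Z$ has an in-neighbor in $F$. Thus $u$ is covered in every state respecting the frame. Choose such a state, with $u\in U_j$ say, so that the set $F_j'$ of vertices reached from $r_j$ inside $(U_j\cup\{r_j\})\setminus\{u\}$ is as large as possible. Then $F_j'\supseteq F_j\cup\{w_j\}$.

Replacing $(F_j,w_j)$ by $(F_j',u)$ gives a larger frame, respected by the chosen state. This frame is not admissible. So some state $(U_i')$ respects it and has an uncovered vertex $z\in W$ with an in-neighbor in $F\cup F_j'$. This state also respects the old frame, so the in-neighbor lies in $F_j'$.

Let $v$ be a vertex of $U_j'\setminus F_j'$ farthest from $r_j$ inside $U_j'\cup\{r_j\}$. Then $(U_j'\setminus\{v\})\cup\{z\}$ is an out-set of $r_j$, and the resulting state respects the old frame. If $v=u$, then $u$ is uncovered, a contradiction. If $v\ne u$, then $r_j$ reaches $F_j'\cup\{z\}$ avoiding $u$, contrary to the choice of $F_j'$.
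\end{proof}

\begin{lem}\label{lem:tight}
If $T$ has a separation $(B,X,A)$ with $|X|\le k$ and $|A|,|B|\ge k$, then there is a solution.
\end{lem}

\begin{proof}
Since $T$ is $k$-strong, $|X|=k$, say $X=\{x_1,\dots,x_k\}$. As $k\le|B|\le n-2k$, there are positive integers $p_i,q_i$ with $p_i+q_i=n_i-1$, $\sum p_i=|B|$ and $\sum q_i=|A|$. Choose disjoint out-sets $O_i\subseteq A$ of $x_i$ with $|O_i|\le q_i$ which cover as many vertices as possible.

Suppose that $A$ is not covered. Then at most $k-1$ indices satisfy $|O_i|=q_i$. Apply Lemma~\ref{lem:exchange} to these out-sets, with $W$ consisting of them and the uncovered vertices of $A$. We obtain an uncovered vertex which can be added to one of the other out-sets, a contradiction. Hence $|O_i|=q_i$ for all $i$. By symmetry, $B$ can be partitioned into in-sets of orders $p_i$, and (F1) gives a solution.
\end{proof}

\begin{lem}\label{lem:transfer}
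Let $U_1,U_2$ be disjoint non-empty out-sets of $r_1,r_2\notin U_1\cup U_2$. By moving vertices between them one at a time, so that both remain non-empty out-sets, we can reduce one of them to a single vertex.
\end{lem}

\begin{proof}
An out-set remains an out-set when a vertex farthest from its root is deleted. While $|U_2|\ge2$, take such a vertex $v\in U_2$, and move it to $U_1$ if it has an in-neighbor there. If it has none, then $v$ dominates all of $U_1$. In that case, move farthest vertices of $U_1$ to $U_2$ until $|U_1|=1$.
\end{proof}

A \textit{system} on a separation $(B,X,A)$ is a family $(R_x)_{x\in X}$ of disjoint paths with two properties. First, $R_x$ contains $x$, called its root, and its vertices before $x$ lie in $B$ while those after $x$ lie in $A$. Second, each vertex of $R_x$ dominates all vertices at least two places before it on $R_x$.

Let $L,H\subseteq V$ be disjoint. An \textit{$(L,H)$-path} starts in $L$ and ends in $H$, with no restriction on its other vertices. An \textit{$(L,H)$-separation} is a separation with $L\cap A=H\cap B=\emptyset$. The next lemma is a standard form of Menger's theorem (compare \cite{Perfect}).

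\begin{lem}\label{lem:Menger}
In a semicomplete digraph, the maximum number $s$ of disjoint $(L,H)$-paths equals the minimum order of an $(L,H)$-separation. Moreover, the following hold.
\begin{enumerate}[\upshape(i)]
\item For any family of disjoint $(L,H)$-paths, there are $s$ disjoint $(L,H)$-paths whose first and last vertices include, respectively, those of the given family.
\item Any $s$ disjoint $(L,H)$-paths can be shortened, keeping their ends, to a system on any given $(L,H)$-separation of order $s$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), add a source dominating $L$ and a sink dominated by $H$, give the other vertices capacity one, and augment the given flow. An augmenting path never decreases the flow on an arc at the source or at the sink. For (ii), shorten each path along arcs that skip some of its vertices, until there is no such arc. Each of the $s$ paths meets $X$, so each meets it exactly once. Both properties of a system follow.
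\end{proof}

Given an ordering of the vertices, call an arc \textit{rising} if it goes from an earlier vertex to a later one.

\begin{lem}\label{lem:order}
Let $0<\eps<1$ and $0<\delta\le\eps^4/32$. If a tournament of order $n$ has no $\lceil\delta n\rceil$-strong subtournament, then it has an ordering in which at most $\eps n$ vertices are incident with more than $\eps n$ rising arcs.
\end{lem}

\begin{proof}
Put $\gamma=\eps^2/4$. We order a set $S$ recursively, starting with the whole vertex set. If some vertex has out-degree (in-degree) at most $\gamma n$ in $S$, place it first (last) and order the rest. Otherwise $S$ has a separation $(B,X,A)$ with non-empty sides and $|X|<\delta n$, and the degree bound gives $|A|,|B|\ge\gamma n/2$. Place $B,X,A$ in this order, and order $A$ and $B$ recursively.

The second kind of step occurs at most $2/\gamma$ times, because the sides which are not split again are disjoint. Hence there are at most $\gamma n^2+(2/\gamma)\delta n^2\le\eps^2n^2/2$ rising arcs, and the lemma follows.
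\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin by describing the packings that we can turn into solutions. Fix a system $(R_x)$ on a separation $(B,X,A)$. Let $Y_x$ consist of $x$ and its at most two neighbors along $R_x$, and put $Y=\bigcup_{x\in X}Y_x$.

Let $Q$ be a subpath of $R_x$ containing $Y_x$. A \textit{filler} for $Q$ is a vertex outside $Y\cup Q$ which is dominated by the last vertex of $Q$ and dominates the first. A \textit{closed set} consists of such a path $Q$ and a possibly empty set of fillers for it. If there is a filler and $x$ is an end of $Q$, we require $Q=R_x$. Note that a closed set is a piece with root $x$.

With respect to a set $P$, a vertex is \textit{high} if it dominates at least $2|P|/3$ vertices of $P$, and \textit{low} if it is dominated by at least $2|P|/3$ of them.

\begin{thm}\label{thm:packing}
Let $m\ge k$ be a real number, and let $P,S_1,\dots,S_k$ be disjoint subsets of $V$ satisfying the following conditions.
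\begin{enumerate}[\upshape(P1)]
\item $|P|\ge10^5m$, and at most $m$ vertices lie outside $P\cup S_1\cup\dots\cup S_k$. Every $R_x$ starts at a low vertex and ends at a high vertex.
\item Each index $i$ is \emph{closed} or \emph{open}. If $i$ is closed, then $S_i$ is a closed set of order $n_i$. If $i$ is open, then $|S_i|<n_i$, and $S_i$ consists of a \emph{main} path and possibly a disjoint \emph{auxiliary} path of order at most $m/k$. Each of these paths is a subpath of some $R_x$ through $x$, starts at a low vertex and ends at a high vertex.
\item If $i$ is open, then one of its paths starts at a vertex $b_i$ dominated by all but at most $m$ vertices of $P$, and one ends at a vertex $a_i$ dominating all but at most $m$ vertices of $P$.
\item Either $S_i$ meets $B$ for every open $i$, or every vertex of $A$ has at least $1000m$ out-neighbors in $P$. Likewise, either $S_i$ meets $A$ for every open $i$, or every vertex of $B$ has at least $1000m$ in-neighbors in $P$.
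\end{enumerate}
Then there is a solution.
\end{thm}

\begin{proof}
Put $d_i=n_i-|S_i|$, and assume $d_1\ge\dots\ge d_k$. The \textit{weight} of a set of indices is the sum of their $d_i$. The total weight is at least $|P|$. Let $j\ge1$ be least with $\sum_{i>j}d_i\le200m$, and put $w=\lceil100m/j\rceil$. Then $w\ge100m/k$ and $jw\le101m$. Call $i$ \textit{large} if $d_i\ge30w$. The other indices have weight at most $30jw+200m\le3230m$, so the large ones have weight $\Delta\ge90000m$.

A vertex $p\in P$ \textit{fits} a large index $i$ if $a_ip$ and $pb_i$ are arcs. It is \textit{good} if the large indices that it does not fit have weight at most $\Delta/10$. By (P3) and double counting, at most $20m$ vertices of $P$ are not good.

Let $X'$ be the set of vertices of $X$ which are neither good nor in any $S_i$. Then $|X'|\le21m$, and the sets $Y_x$ $(x\in X')$ avoid every $S_i$. Let $P^*$ be the set of good vertices outside these sets $Y_x$. We have $|P\setminus P^*|\le62m$.

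\medskip\noindent
\textbf{(I) The initial pieces.}
Call a piece $I\cup\{x\}\cup O$ with $x\in X$ \textit{loose} if the following hold.
\begin{enumerate}[(L1)]
\item $I\cup\{x\}$ contains a low vertex, and $O\cup\{x\}$ contains a high vertex.
\item If $I=\emptyset$, then every vertex of $O$, with at most one exception, is high or dominates $x$. If $O=\emptyset$, then every vertex of $I$, with at most one exception, is low or is dominated by $x$.
\end{enumerate}
Main and auxiliary paths are loose pieces, by the definition of a system. Every open index keeps its main path, and every large index also keeps its auxiliary path.

Let $i$ be closed. If $S_i$ meets both $A$ and $B$, then $i$ keeps this piece. Suppose that $S_i$ misses $B$; the case where it misses $A$ is treated symmetrically. Then its root $x$ is the first vertex of $R_x$, and so is low. If $S_i$ has a filler, delete one, which leaves a loose piece of order $n_i-1$. Otherwise $S_i$ is a path $q_1\dots q_t$ with $q_1=x$ and $t=n_i$. If one of $q_1,\dots,q_{t-1}$ is high, delete $q_t$, which again leaves a loose piece of order $n_i-1$. If none is high, then $i$ keeps the path. We call such a path \textit{rigid} and do not count it as a piece.

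An \textit{entrance} is a vertex which lies in $P^*\cup B$ or has at least $1000m$ in-neighbors in $P$. An \textit{exit} is a vertex which lies in $P^*\cup A$ or has at least $1000m$ out-neighbors in $P$. Low vertices and non-high vertices are entrances, and high vertices and non-low vertices are exits.

We also maintain \textit{spare} pieces, which belong to no index. The root of a spare piece is always an entrance if $I=\emptyset$, and an exit if $O=\emptyset$. Initially the spare pieces are
\begin{itemize}
\item the sets $Y_x$ with $x\in X'$, and the auxiliary paths which were not kept;
\item the singletons in $P^*$, which we call \textit{trivial};
\item the singletons $\{v\}$, where $v$ is not yet used and is a non-high vertex of $A$ or a non-low vertex of $B$.
\end{itemize}
Each has order at most $w$. The remaining vertices are \textit{free}, and each is a high vertex of $A$ or a low vertex of $B$. There are at most $m+62m+k\le64m$ free vertices, and the non-trivial spare pieces have at most $65m$ vertices in total.

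\medskip\noindent
\textbf{(II) Covering the free vertices.}
Give each piece a \textit{budget}: $0$ if it belongs to a closed index, $\lfloor d_i/3\rfloor$ if it belongs to an open index $i$, and $w$ if it is spare. A piece is \textit{full} once its order has grown by its budget.

\begin{claim}\label{cl:count}
While the total growth is at most $64m$, the open indices with a full piece have weight at most $200m$, and there are at most $k-1$ full pieces and rigid paths altogether.
\end{claim}

\begin{proof}
The weight in question is at most $3\cdot64m+2k\le200m$. Any $k-j+1$ indices have weight at least $\sum_{i\ge j}d_i>200m$, and closed indices have weight $0$. So at most $k-j$ indices are closed or have a full piece. Every spare piece and every kept auxiliary path has budget at least $w$, so at most $64m/w<j$ of these are full.
\end{proof}

We work in rounds, each of which reduces the number of free vertices by one and increases the total growth by at most one. Thus Claim~\ref{cl:count} applies throughout.

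By symmetry, suppose that $A$ contains a free vertex. Take the roots and out-sets of all full pieces. For each rigid path $q_1\dots q_t$ with $q_1\in X$, take also the root $q_{t-1}$ with the out-set $\{q_t\}$. For each rigid path ending in $X$, take its last vertex with the empty out-set. Let $W$ consist of these out-sets and the free vertices of $A$. Since $W\cap P^*=\emptyset$, Lemma~\ref{lem:exchange} applies.

Perform the exchanges given by the lemma. If one of them uncovers a non-high vertex, make this vertex a spare singleton and end the round at once. Otherwise all uncovered vertices of $W$ are high, and they are the new free vertices of $A$. One of them, $z$, has an in-neighbor $y$ outside $W$ and the chosen roots. Since $y\notin B$, there are two possibilities.
\begin{itemize}
\item The vertex $y$ is the root of a piece which is not full, or lies in its out-set. Add $z$ to this piece.
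\item The vertex $y$ is one of $q_1,\dots,q_{t-2}$ on a rigid path $q_1\dots q_t$ with $q_1\in X$. Replace this path by the loose piece $\{q_1,\dots,q_{t-2},z\}$, and make $\{q_{t-1},q_t\}$ a spare piece with the non-high root $q_{t-1}$.
\end{itemize}

Only high vertices enter existing out-sets, only low vertices enter existing in-sets, and exchanges preserve their orders. Hence loose pieces and spare pieces keep their defining properties. A piece of a closed index which met both $A$ and $B$ still does so, and is a strong set of order $n_i$ by (F1). A piece which is not full has lost no vertex. We continue until there are no free vertices.

\medskip\noindent
\textbf{(III) Making the sets strong.}
Consider a remaining rigid path $q_1\dots q_t$, say with $q_1\in X$. If $q_t$ dominates $q_1$, then it is a strong set of the right order. Otherwise $q_t$ is not the original last vertex, so it is high, and $q_1$ dominates it. In this case make $\{q_{t-1}\}$ a spare piece, which leaves a loose piece of order $t-1$.

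\begin{claim}\label{cl:prune}
From each loose piece we can delete at most one vertex, which is a non-high vertex of $O$ or a non-low vertex of $I$, so that the initial component of the rest contains a low vertex and its terminal component contains a high vertex.
\end{claim}

\begin{proof}
By (F1), (L1) and symmetry, we may assume $I=\emptyset$. Then $x$ is low and lies in the initial component. Suppose that the terminal component has no high vertex. By (L1) it is not the whole piece, so it contains neither $x$ nor an in-neighbor of $x$. By (L2), it consists of the exceptional vertex. Delete this vertex. The rest is a loose piece with no exceptional vertex, and the same argument shows that it is as required.
\end{proof}

Make these deletions, and turn the deleted vertices into spare singletons. The non-trivial spare pieces now have at most $65m+2\cdot64m+2k\le200m$ vertices in total, and each has order at most $2w$.

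Call an index \textit{active} if it is large and none of its pieces became full. Its pieces still contain the ends of its original paths. In particular they contain $a_i$ and $b_i$, and they meet each side that $S_i$ met.

By (F2), each non-trivial spare piece has an entrance $u$ in its initial component and an exit $v$ in its terminal component. If $u$ has at least $1000m$ in-neighbors in $P$, attach to the piece an in-neighbor $u'$ of $u$ taken from an unused trivial piece. Otherwise put $u'=u$. Define $v'$ symmetrically. The choices can be made distinct, since at most $62m+200m+400m$ vertices of $P$ are unavailable. We call the resulting sets \textit{packets}. Each has order at most $3w$, and together they have at most $600m$ vertices. By (P4), $u'$ is good or has an in-neighbor in the set of every active index. The symmetric statement holds for $v'$.

For any high vertex $a$ and low vertex $b$, at least $|P|/3$ vertices of $P$ are dominated by $a$ and dominate $b$. By Claim~\ref{cl:prune}, one such vertex makes a loose piece strong, and two such vertices join two loose pieces into a strong set. There is room for them: an index with one loose piece lacks at least one vertex, and an index with two lacks at least $d_i/3\ge2$.

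Using trivial pieces in this way, make the set of every index strong. Then add further such vertices to the set of each inactive index $i$ until its order is $n_i$. This is possible because the inactive indices have weight at most $3430m$, so fewer than $5000m<|P|/3$ vertices of $P$ are ever unavailable.

\medskip\noindent
\textbf{(IV) Completing the active sets.}
We add the packets to the active sets one at a time. Including the packets, these sets receive at most $64m+2k+600m\le700m$ vertices from the start of (II) onward.

For a given packet, consider the active indices whose sets contain an in-neighbor of $u'$ and an out-neighbor of $v'$. Their weight is at least $4\Delta/5-200m$, so one of them, $i$, has received at most $9d_i/10$ vertices. Its set has room for $d_i/10\ge3w$ more, and stays strong when we add the packet.

Only good vertices now remain, and their number equals the total room in the active sets. Each active index is fitted by all but at most $2m$ of them. Each of them fits active indices with total room at least $9\Delta/10-900m\ge2m$. The first fact gives Hall's condition for sets of more than $2m$ vertices, and the second gives it for smaller sets. So we can fill the active sets exactly with vertices that fit them, and we obtain a solution.
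\end{proof}

For the rest of the section we assume $n\ge f(k)$ and put
\[
\eta=10^{-10},\qquad \sigma=10^{-21},\qquad \eps=10^{-28},\qquad \delta=10^{-114}.
\]

\begin{thm}\label{thm:dense}
If $n\ge f(k)$ and $T$ contains a $\lceil\delta n\rceil$-strong tournament $D$ as a subdigraph, then there is a solution.
\end{thm}

\begin{proof}
Put $\ell=3/\delta$ and $c_i=n_i-\ell-2$, and let $J=\{i:c_i\ge3\}$. Since $k(\ell+4)\le\delta n/2$,
\begin{equation}\label{eq:room}
\sum_{i\in J}(c_i-2)\ge n-k(\ell+4)>|V\setminus D|.
\end{equation}
Let $B_1$ be the set of vertices outside $D$ with at least $|D|/2$ in-neighbors in $D$, and let $A_1=V\setminus(D\cup B_1)$. Every vertex of $A_1$ has at least $|D|/2$ out-neighbors in $D$. By K\"onig's theorem, there are a matching of arcs from $B_1$ to $A_1$ and a set $X_1$, consisting of one end of each of its arcs, which meets all arcs from $B_1$ to $A_1$.

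We use the separation $(B_1\setminus X_1,\,X_1\cup D,\,A_1\setminus X_1)$. The initial pieces are the arcs of the matching, rooted in $X_1$, and the singletons in $D$. A non-empty in-set or out-set will never become empty. The \textit{load} of a piece is the number of its vertices outside $D$.

Let $c^*$ denote the least $c_i$ over the indices $i\in J$ which have no piece yet. Whenever an unassigned piece has load $c^*$, we assign it to an index attaining this minimum. Loads start at most $2$ and will change by one at a time, so unassigned pieces have load less than $c^*$. By \eqref{eq:room}, some index of $J$ never receives a piece in this way. Hence at most $k-1$ pieces are assigned.

While some vertex is uncovered, apply Lemma~\ref{lem:exchange} on its side to the assigned pieces, as in the proof of Lemma~\ref{lem:tight}, and add a vertex to an unassigned piece. Eventually the pieces cover $V$. Next, while two unassigned pieces have out-sets of order at least $2$, apply Lemma~\ref{lem:transfer} to them, stopping early if one becomes assigned. Then do the same for in-sets. After this, all but at most two unassigned pieces have load at most $3$.

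If only one index of $J$ has no piece, give it all unassigned pieces. Otherwise give the at most two heavier pieces to different such indices, and distribute the rest greedily. In both cases \eqref{eq:room} ensures that we can keep the total load of each $i\in J$ at most $c_i$. Let $W_i$ be the set of vertices outside $D$ in the pieces of $i$, with $W_i=\emptyset$ for $i\notin J$.

Suppose $W_i\ne\emptyset$. Inside $W_i$, each vertex is reached from a vertex of $B_1$, or from an out-neighbor of a root in $D$ of a piece of $i$. So the initial component of $W_i$ contains a vertex of one of these two kinds. The symmetric statement holds for the terminal component. Taking roots first and the other vertices greedily, we find $u_i,v_i\in D$ such that $u_i$ has an out-neighbor in the initial component, $v_i$ has an in-neighbor in the terminal component, and the sets $\{u_i,v_i\}$ are disjoint for different $i$.

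After deleting at most $\delta n/2$ vertices, $D$ is still $\lceil\delta n/2\rceil$-strong. By Menger's theorem it then has a path of order at most $2/\delta+2\le\ell$ from any vertex to any other. So we can greedily choose disjoint paths $Q_i$ in $D$ from $v_i$ to $u_i$ with $|Q_i|\le\ell$. The set $W_i\cup Q_i$ is strong and has order at most $n_i-2$.

Delete the sets $Q_i\setminus\{u_i\}$ from $D$. The rest is $10^{50}k$-strong. By Theorem~\ref{thm:KK}, it can be partitioned into cycles $C_1,\dots,C_k$, where $|C_i|=n_i$ if $W_i=\emptyset$, and otherwise $u_i\in C_i$ and $|C_i|=n_i-|W_i\cup Q_i|+1$. Adding $W_i\cup Q_i$ to $C_i$ in the latter case gives a solution.
\end{proof}

It remains to construct the packing when Theorem~\ref{thm:dense} does not apply.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Assume $n_1\ge\dots\ge n_k$. By Theorem~\ref{thm:dense}, we may assume that a spanning tournament of $T$ has an ordering as in Lemma~\ref{lem:order}. Call a vertex \textit{typical} if it is incident with at most $\eps n$ rising arcs of this tournament. Let $L(\beta)$ and $H(\beta)$ be the sets of typical vertices among the first and the last $\lfloor\beta n\rfloor$ vertices, respectively. Each has at least $(\beta-\eps)n-1$ elements. A vertex of $L(\beta)$ is dominated by all but at most $\eps n$ later vertices, and hence by all but at most $(\beta+\eps)n$ vertices of $T$. The symmetric statement holds for $H(\beta)$.

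Put $L=L(3\eps)$ and $H=H(3\eps)$, and let $s$ be the maximum number of disjoint $(L,H)$-paths.

To \textit{close $i$ with $Q$}, where $Q$ is a subpath of $R_x$ containing $Y_x$, means the following. If $|Q|\ge n_i$, let $S_i$ be a subpath of $Q$ of order $n_i$ containing $Y_x$. Otherwise let $S_i$ consist of $Q$ and $n_i-|Q|$ unused fillers. When closing several indices, we choose all the paths before any fillers.

\medskip\noindent
\textbf{Case 1.} $s\ge\eps n$.

\smallskip
Put $m=4\eps n$. Let $L'$ consist of $L$ and all vertices of out-degree at most $2000m$ in $T$, and define $H'$ symmetrically. These sets are disjoint and have order at most $5000m$. Every vertex of $L'$ is dominated by all but at most $2001m$ vertices, and symmetrically for $H'$.

By Lemma~\ref{lem:Menger}, a minimum $(L',H')$-separation $(B,X,A)$ carries a system of $(L',H')$-paths of which at least $\eps n$ start in $L$ and at least $\eps n$ end in $H$. Fewer than $\eps n/2$ of its paths have order more than $2/\eps$. So it contains $2k$ distinct paths $R_i^-,R_i^+$ $(1\le i\le k)$ of order at most $2/\eps\le m/k$, where $R_i^-$ starts in $L$ and $R_i^+$ ends in $H$.

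If $n_i>4/\eps$, let $i$ be open with $S_i=R_i^-\cup R_i^+$. Otherwise close $i$ with $R_i^-$. There are enough fillers, since $|Y|\le15000m$ and the sets $S_i$ use at most $4k/\eps\le m$ vertices in total. Let $P=V\setminus\bigcup_iS_i$. Then (P1)--(P3) hold. Since $A\cap L'=B\cap H'=\emptyset$, both degree alternatives in (P4) hold. Theorem~\ref{thm:packing} gives a solution.

\medskip\noindent
\textbf{Case 2.} $s<\eps n$.

\smallskip
Let $(B,X,A)$ be an $(L,H)$-separation of order $s$. The sets $L\setminus X\subseteq B$ and $H\setminus X\subseteq A$ have at least $2k$ vertices each. By Lemmas~\ref{lem:tight} and~\ref{lem:Menger}, we may assume that there are $k+1$ disjoint $(L\setminus X,H\setminus X)$-paths. Choose a minimal set $W\subseteq V$ such that
\begin{enumerate}[(W1)]
\item $T[W]$ contains $s$ disjoint $(L,H)$-paths, and
\item $T[W]$ contains $k+1$ disjoint $(L\setminus X,H\setminus X)$-paths.
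\end{enumerate}

Apply Lemma~\ref{lem:Menger}(i) in $T[W]$, and then Lemma~\ref{lem:Menger}(ii) in $T$. We get a system of $(L,H)$-paths on $(B,X,A)$ which lies in $W$, together with $k+1$ of its paths starting in $B$ and $k+1$ ending in $A$. Pair each path in both families with itself, and pair the remaining paths of the first family with those of the second. This gives pairs $(R_i^-,R_i^+)$ $(1\le i\le k+1)$ whose unions $U_i=R_i^-\cup R_i^+$ are disjoint. Number them so that $|U_1|\le n/(k+1)$, and put
\[
\rho=\sum_{i=1}^k\max\{n_i-|U_i|,\,0\}.
\]

\noindent
\textbf{Case 2.1.} $\rho\ge\sigma n$.

\smallskip
Put $m=4\eps n$. Let $i$ be open if $n_i>|U_i|$, and close every other index $i$ with $R_i^-$, taking fillers outside the sets $U_i$ of open indices. This is possible because at least $\rho>|Y|+2m$ vertices outside those sets are unused at every stage.

Exactly $\rho$ such vertices remain at the end. By symmetry, we may assume that at least $(\rho-s)/2\ge1000m$ of them lie in $A$. Put $S_i=R_i^-$ for open $i$, and $P=V\setminus\bigcup_iS_i$. Then $|P|\ge\sigma n\ge10^5m$, and (P1)--(P3) hold. The set of each open index meets $B$, and each vertex of $B$ is dominated by all of $P\cap A$. So (P4) holds, and Theorem~\ref{thm:packing} gives a solution.

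\medskip\noindent
\textbf{Case 2.2.} $\rho<\sigma n$.

\smallskip
Since $\rho\ge n-|W|$, we have $|W|>(1-\sigma)n$. Put $y=n_1/n\ge1/k$. Then $1/(k+1)\le y/(1+y)$, so $\rho\ge n_1-n/(k+1)\ge y^2n/2$. Hence
\begin{equation}\label{eq:small}
n_i<\eta n\quad\text{for all }i.
\end{equation}

\begin{claim}\label{cl:balanced}
$T$ has a separation of order at most $2\sigma n$ whose sides both have at least $n/10$ vertices.
\end{claim}

\begin{proof}
Suppose not. Call a separation of $T[W]$ \textit{critical} if it is an $(L,H)$-separation of order $s$ (the first kind) or an $(L\setminus X,H\setminus X)$-separation of order $k+1$ (the second kind). By (W1) and (W2), these orders are minimum. By the minimality of $W$, every vertex of $W$ lies in the middle set of a critical separation. Each critical separation has a side of order less than $n/10$, since adding $V\setminus W$ to its middle set gives a separation of $T$ of order at most $2\sigma n$.

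Let $(B',X',A')$ and $(B'',X'',A'')$ be critical of the same kind. The pairs of sides $(B'\cup B'',A'\cap A'')$ and $(B'\cap B'',A'\cup A'')$ define separations between the same two sets. Their orders sum to $|X'|+|X''|$, so both are critical. If $|B'|,|B''|<n/10$, then $|A'\cap A''|\ge|W|-n/5-\eps n\ge n/10$, and so $|B'\cup B''|<n/10$.

Repeating this, we see that for each kind, the middle sets of all critical separations with $|B'|<n/10$ lie in one set of order at most $n/10+\eps n$. The same holds for those with $|A'|<n/10$. Hence $|W|\le4(n/10+\eps n)$, a contradiction.
\end{proof}

We now choose a new separation and a new system. Put $L'=L(1/20)$ and $H'=H(1/20)$. Every vertex of $L'$ has an in-neighbor, and every vertex of $H'$ an out-neighbor, in each set of at least $n/10$ vertices. So the separation in Claim~\ref{cl:balanced} is an $(L',H')$-separation. From here on, let $(B,X,A)$ be a minimum $(L',H')$-separation. Then $|X|\le2\sigma n$, and by symmetry we may assume $|A|\ge|B|\ge n/21$. Let $M$ be the set of vertices which are among neither the first nor the last $\lfloor n/20\rfloor$. Then $|M\cap A|\ge0.39n$.

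Since $T$ is $k$-strong, it has $k$ disjoint $(L(\eta)\setminus X,H(\eta)\setminus X)$-paths. Lemma~\ref{lem:Menger} and the pairing used above give a system of $(L',H')$-paths on $(B,X,A)$, and $k$ pairs $(R_i^-,R_i^+)$ of its paths with disjoint unions. Here $R_i^-$ starts in $L(\eta)\cap B$ and $R_i^+$ ends in $H(\eta)\cap A$. Note that $|Y|\le6\sigma n$.

Let $Q_i$ be the subpath of $R_i^-$ from its last vertex in $L'\cap B$ to its first vertex in $H'$. It contains the root. Apart from its ends and the root, all its typical vertices lie in $M$. Hence $\sum_i|Q_i|\le0.91n$. We split the indices into three groups.

\smallskip
\textit{The first group.} Let $g$ be least with $N:=n_1+\dots+n_g\ge n/200$. Then $N\le n/190$ by \eqref{eq:small}, and $g/k\le N/n$. Renumber the pairs so that $Q_1,\dots,Q_g$ are the $g$ shortest of the paths $Q_i$. Their total order is at most $0.91N$. For $i\le g$, let $i$ be open with $S_i=Q_i$ if $|Q_i|<n_i$. Otherwise close $i$ with $R_i^-$, which needs no filler. The number $d=\sum_{i\le g}(n_i-|S_i|)$ satisfies $0.09N\le d\le N$.

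\smallskip
\textit{The other two groups and the set $P$.} Put $B^\circ=B\setminus\bigcup_{i\le g}S_i$. Let $h$ be least with $N':=\sum_{i>h}n_i\le|B^\circ|-2\eta n$. Then $h>g$, and \eqref{eq:small} gives
\begin{equation}\label{eq:B}
N'>|B^\circ|-3\eta n\ge n/25.
\end{equation}
As the $n_i$ are non-increasing, it follows that $k-h\ge k/25$. Renumber the pairs with indices above $g$ so that $R_{g+1}^+,\dots,R_h^+$ have the fewest vertices in $M\cap A$. These paths cover at most a fraction $(h-g)/(k-g)\le24/25$ of $M\cap A$. So at least $0.39n/25-N-|Y|\ge d$ vertices of $M\cap A$ avoid them and also avoid $Y\cup S_1\cup\dots\cup S_g$. Let $P$ consist of $d-\lceil6\eta n\rceil$ of these vertices.

\smallskip
\textit{Closing the indices $i>h$.} Close $i$ with the initial segment of $R_i^-$ which ends at the successor of the root, or at the root if it has no successor. Take the fillers from $B$.

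The first vertex of this segment is dominated by all but at most $(\eta+\eps)n$ vertices. The last vertex lies in $A$ or in $H'$, so it dominates all but at most $2\eps n$ vertices of $B$; here we use $B\cap H'=\emptyset$. By the choice of $h$, at least $2\eta n-|Y|>(\eta+3\eps)n$ vertices of $B\setminus Y$ are unused at every stage, so there are enough fillers. By \eqref{eq:B}, at most $3\eta n+2k$ vertices of $B$ are unused afterward.

\smallskip
\textit{Closing the indices $g<i\le h$.} Close $i$ with the final segment of $R_i^+$ which starts at the predecessor of the root, or at the root if it has no predecessor. Take the fillers from $A\setminus P$.

At every stage at least $d-|P|\ge6\eta n$ vertices outside $P$ are unused, and at least $2\eta n$ of them lie in $A\setminus Y$. As above, all but at most $(\eta+3\eps)n$ of these are fillers, so there are enough.

\smallskip
Finally put $m=7\eta n$. Exactly $d-|P|\le m$ vertices lie outside $P\cup\bigcup_iS_i$, and $|P|\ge0.09n/200-m\ge10^5m$. Since $P\subseteq M$, every vertex of $L'$ is dominated by all but at most $\eps n$ vertices of $P$, and symmetrically for $H'$. Hence (P1)--(P3) hold. The set of each open index meets $B$, and $P\subseteq A$, so (P4) holds too. Theorem~\ref{thm:packing} gives a solution, and Theorem~\ref{thm:main} is proved.
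\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} shows that the connectivity needed for $k$ disjoint cycles already allows all $k$ lengths to be prescribed, once the average length exceeds an absolute constant. We have not determined the best constant. Ours is large mainly because Lemma~\ref{lem:order} loses a fourth power, and the short connecting paths in Theorem~\ref{thm:dense} lose a further square.

The condition $n\ge3k$ is necessary, and the exceptional tournament of order $7$ in the theorems of Reid and Song shows that it is not sufficient for $k=2$. On the other hand, Lemma~\ref{lem:tight} needs no further order condition when there is a separation of order $k$ with both sides of order at least $k$. It would be interesting to know whether $f(k)$ can be replaced by $8k$, the bound in Theorem~\ref{thm:CGL}.

\end{document}
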